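\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\unit}[1]{\kw{unit}(#1)}
\newcommand{\force}[1]{\kw{force}(#1)}
\newcommand{\mlet}[2]{\kw{let}\ #1=#2\ \kw{in}\ }
\newcommand{\rd}{\kw{read}\ }
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\cR}{\mathcal R}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}
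\newcommand{\eps}{\varepsilon}

\title{A complete adversary rule for higher-order\\ probabilistic computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary rule turns facts about an oracle into a guarantee for every program that uses the oracle within a given budget. Aguirre, Barthe, Gaboardi, Garg, Katsumata and Sato proved such rules sound for a higher-order probabilistic language with state. Their rules concern adversaries that exchange effect-free values with the oracle, and they cannot exploit the secrecy of the oracle's state.

We give a single rule that is sound and complete: the least bound it derives equals the supremum of the expected payoff over all well-typed adversaries. It covers interfaces of every order, including effectful callbacks and closures, in the presence of continuous distributions and unbounded recursion. It applies to error probabilities, expectations, statistical distance, differential privacy and Kantorovich liftings. Completeness assumes that the primitives can approximate Borel functions, and that an adversary who supplies callbacks owns one sufficiently large private memory cell. Neither assumption can be dropped.
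\end{abstract}

\section{Introduction}

Security and privacy guarantees quantify over unknown code. An adversary calls an oracle a limited number of times, and one wants to bound what any such adversary can achieve. Aguirre et al.~\cite{ABGGKS} express the limits on the adversary by the type
\begin{equation}\label{eq:old}
\forall\alpha.\ (\sigma\to\T_{\alpha,1}\tau)\to\T_{\Sigma\cup\alpha,k}\tau',
\qquad\text{with $\sigma,\tau,\tau'$ non-monadic.}
\end{equation}
Here $\Sigma$ is the memory available to the adversary and $k$ is its number of queries. Their main result is the soundness of two rules, \textsf{ADV-U} and \textsf{ADV-R}: if one query preserves a unary or relational invariant up to an error $\delta$, then the adversary preserves it up to $k\delta$.

Later logics treat adversaries of arbitrary type over discrete distributions~\cite{Approxis,Elton}. The most recent, Elton~\cite{Elton}, can also record that a secret is uniformly distributed on a finite set. These are soundness results. Completeness theorems are known for programs whose code is given, but they do not cover the quantification over adversaries; see~\cite{eRHL} and~\cite[\S2.2]{Elton}. To our knowledge, no adversary rule for a higher-order probabilistic language with query budgets has been shown to prove every true bound.

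\paragraph*{Goals and technical outline}
We look for a rule whose premises describe one oracle step at a time, and for which
\[
\min\{\text{bounds derivable by the rule}\}
=\sup\{\text{expected payoffs of well-typed adversaries}\}.
\]
This requires an exact description of what the type system permits. We describe it by a game in which the adversary cannot see the oracle's state. The main difficulty is that a higher-order value mixes two kinds of behaviour. A callback may remember its arguments and call the oracle again. A pure function can do neither, and the adversary never learns where it was applied. We therefore split every value into its pure part, called its \emph{shadow}, and a name through which its computations are invoked. The adversary commits to the shadow when it hands the value over, and it chooses the effectful behaviour interactively. It inspects the oracle's values by evaluating terms of base type. All spaces in this game are standard Borel, even when the parties exchange real functionals.

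The rule asks for a \emph{ghost} process that simulates the oracle while describing its state by a distribution, and for a potential that does not increase in expectation along that process. Soundness holds because every adversary plays the game. For completeness, we take the ghost to be the adversary's posterior belief, and we compile nearly optimal strategies back into terms with the required costs.

\paragraph*{Contributions}
\begin{itemize}
\item We prove the displayed equality at all interface types built from base types, products, functions and graded monads (Theorem~\ref{thm:main}). The minimum is attained by Borel data.
\item We deduce completeness for the adversarial judgments of the three logics of~\cite{ABGGKS}, at every type~\eqref{eq:old} and at higher orders (Corollary~\ref{cor:logics}).
\item The rule supports unbounded recursion and real-valued relational postconditions, two extensions left open in~\cite{ABGGKS}.
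\item We show that completeness fails without either of its two assumptions (Section~\ref{sec:sharp}).
\end{itemize}
Throughout, base types are standard Borel spaces, as they are in the examples of~\cite{ABGGKS}. The premises of the rule are mathematical statements about kernels. Completeness is thus relative to the ambient mathematics, as is usual for Hoare logics.

\section{Illustrative examples}\label{sec:examples}

\paragraph*{Leakage of a real secret}
A location $\mathit{key}$ holds a uniform $w\in[0,1]$. The adversary may submit $k$ predicates to the oracle
\[
\kw{leak}=\lambda p.\ \mlet{w}{\rd\mathit{key}}\force{p\,w}
\ :\ (\RR\to\BB)\to\T_1\BB ,
\]
where $\kw{force}$ evaluates its argument and returns the value. The adversary wins if its output is within $\eps$ of $w$. Bisection wins with probability $\min(1,2^{k+1}\eps)$, and our rule shows that this is optimal. A triple that must hold for every adversary at each initial memory, like the conclusion of \textsf{ADV-U}, only yields the bound $1$. Indeed, for each $w$ some adversary outputs the constant $w$.

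\paragraph*{Leakage through a callback}
Now deliver the answer to a continuation:
\[
\kw{leak}'=\lambda p.\,\lambda d.\ \mlet{b}{\kw{leak}\,p}d\,b
\ :\ (\RR\to\BB)\to(\BB\to\T_c\UU)\to\T_1\UU .
\]
Give the adversary a private cell that holds a real. If $c=0$, the optimum is the same as before. If $c=1$, the continuation may call $\kw{leak}'$ again. An adversary of cost $1$ can then nest as many bisection steps as it likes and win with certainty. So at higher orders the grade of an adversary no longer counts its queries, and an exact rule must keep a separate budget for each pending invocation.

\section{Language}\label{sec:language}

We use the calculus of~\cite{ABGGKS}, extended with recursion. We omit its region annotations and restrict directly the locations that an adversary mentions. Lemma~\ref{lem:adequacy} relates the two presentations.

\paragraph*{Syntax}
There are countably many base types $B$, each a nonempty standard Borel space. They include the unit type $\UU=\{*\}$, the Booleans $\BB$, the types $\NN[K]$ of naturals at most $K\le\infty$, and the type $\VV$ of memory contents. Every element $v$ of a base type is a literal $\underline v$ of that type. The set $\Loc$ of locations is countable. A countable \emph{signature} supplies Borel functions $\kw{op}$ and Markov kernels $\nu$ between base types. Kernels have one parameter; several parameters can be packed into a product base type. The Dirac kernels are included, and $\force t$ denotes sampling from them.
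\begin{align*}
\sigma,\tau ::={}& B\mid\sigma\times\tau\mid\sigma\to\tau\mid\T_k\tau
\qquad\qquad(k\in\NN\cup\{\infty\})\\
t,u,b ::={}& x\mid\underline v\mid\kw{op}(\vec t\,)\mid\lambda x.t\mid t\,u\mid\langle t,u\rangle\mid\pi_i t\mid\kw{if}\ b\ \kw{then}\ t\ \kw{else}\ u\mid\kw{rec}\ \varphi\ x.\,t\\
\mid{}&\unit t\mid\mlet xtu\mid\rd\ell\mid\ell:=b\mid\kw{sample}\ \nu(b)\mid\kw{mfold}\ b\ t\ u
\end{align*}
Binders carry their types up to grades, and coercions between the types $\NN[K]$ are written explicitly. A type is \emph{pure} if it contains no $\T$. A term is pure if all its subterms have pure types.

\paragraph*{Type system}
The constructs $\kw{unit}$, $\kw{read}$, $:=$ and $\kw{sample}$ have grade $0$, and $\kw{let}$ adds grades. If $b:\NN[K]$, $t:\T_k\tau$ and $u:\tau\to\T_{k'}\tau$, then $\kw{mfold}\ b\ t\ u:\T_{k+Kk'}\tau$. If $t:\T_k\tau$ under the assumptions $\varphi:\sigma\to\T_k\tau$ and $x:\sigma$, then $\kw{rec}\ \varphi\ x.t:\sigma\to\T_k\tau$. Subtyping is structural and lets the grade of a computation increase. We put $0\cdot\infty=0$ and $\infty-c=\infty$ for all $c$.

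\paragraph*{Shadows}
The shadow $\tau^\circ$ of a type replaces each outermost monadic type by $\UU$. The shadow $t^\circ$ of a term replaces the six monadic constructs by $*$ and recursive functions by $\lambda x.*$. It commutes with the other constructs. Hence $\Gamma\vdash t:\tau$ implies $\Gamma^\circ\vdash t^\circ:\tau^\circ$, and $(t[u/x])^\circ=t^\circ[u^\circ/x]$. Pure terms have their usual denotation $\sem{-}$ in the cartesian closed category of quasi-Borel spaces~\cite{QBS}, whose arrows we call \emph{morphisms}. We write $|t|_\eta=\sem{t^\circ}\eta$, and $|t|$ when $t$ is closed.

The \emph{shape} of a term is obtained by forgetting the values of its literals. There are countably many shapes, so terms form a standard Borel space. For each shape, $|t|_\eta$ is a morphism in the literals and in $\eta$. In particular, evaluation of closed terms of base type is Borel.

\paragraph*{Reduction}
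Evaluation contexts are $E::=[\,]\mid\mlet xEu$, and spines are $S::=[\,]\mid S\,u\mid\pi_iS$. A closed term $E[S[\Delta]]$ takes a step in memory $m$ by contracting the redex $\Delta$:
\begin{gather*}
(\lambda x.t)\,u\to t[u/x]\qquad
\pi_i\langle t_1,t_2\rangle\to t_i\qquad
\mlet x{\unit u}t\to t[u/x]\\
(\kw{rec}\ \varphi\ x.t)\,u\to t[\kw{rec}\ \varphi\ x.t/\varphi,\ u/x]\qquad
\kw{if}\ b\ \kw{then}\ t\ \kw{else}\ u\to t\text{ or }u,\text{ according to }|b|\\
\kw{mfold}\ b\ t\ u\to t\ \text{ if }|b|=0,\qquad
\kw{mfold}\ b\ t\ u\to\mlet x{\kw{mfold}\ \underline{|b|-1}\ t\ u}u\,x\ \text{ otherwise}\\
\rd\ell\to\unit{\underline{m(\ell)}}\qquad
(\ell:=b)\to\unit{*}\qquad
\kw{sample}\ \nu(b)\to\unit{\underline v}.
\end{gather*}
The write sets $m(\ell)$ to $|b|$, and $v$ is drawn from $\nu(|b|)$. For $b:\NN[K]$, the literal $\underline{|b|-1}$ has type $\NN[K-1]$. We call $b$ the \emph{operand} of the redex. A run that ends at $\unit u$ with memory $m$ has \emph{outcome} $(|u|,m)$.

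A \emph{path} of a type $\sigma$ is a sequence of applications and projections that leads from $\sigma$ to a monadic type. Each type has finitely many paths. We write $p:\sigma\leadsto(\vec\sigma;\T_c\sigma')$ if $p$ takes arguments of types $\vec\sigma$ and ends at $\T_c\sigma'$. The term $t\cdot p(\vec u)$ is $t$ eliminated along $p$ with arguments $\vec u$.

\paragraph*{Adversaries and experiments}
Fix an arbitrary \emph{interface} type $\rho$, a budget $k$ and a pure result type $\tau_0$. Fix also $\Sigma_0\subseteq\Sigma\subseteq\Loc$. The locations in $\Sigma_0$ are \emph{private} to the adversary and have fixed initial contents. Those in $\Sigma\setminus\Sigma_0$ are \emph{shared}. Put $M=\VV^{\Loc\setminus\Sigma_0}$.

\begin{definition}
An \emph{adversary} is a closed term $A:\rho\to\T_k\tau_0$ that mentions only locations in $\Sigma$. An \emph{experiment} is a finite family $(O_i,\mu_i,Q_i)$ where:
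\begin{itemize}
\item the oracle $O_i$ is closed, has type $\rho$ when grades are ignored, and mentions no private location;
\item the $\mu_i$ are measures on $M$ whose masses sum to $1$;
\item the payoff $Q_i:\sem{\tau_0}\times M\to[-L_0,\infty]$ is a morphism, for some constant $L_0\ge0$.
\end{itemize}
The \emph{value} of $A$ is
$\Val(A)=\sum_i\int\mu_i(dm)\ \mathbb E\bigl[Q_i(\text{outcome of $A\,O_i$ from $m$})\bigr]$,
where an infinite run contributes $0$.
\end{definition}

\section{Higher-order adversary rule}\label{sec:rule}

\subsection{The interface game}

The two parties refer to each other's values by typed names, numbered in order of creation. \emph{Oracle names} $x,y$ stand for values of the oracle, and \emph{adversary names} $f$ stand for values of the adversary. If $\Gamma$ is a context of oracle names, a \emph{code of type $\sigma$ over $\Gamma$} is a pure term $e$ with $\Gamma^\circ\vdash e:\sigma^\circ$. Each adversary name has a \emph{scope} $\Gamma_f$ and a code $e_f$ over that scope.

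\paragraph*{Actions and replies}
A \emph{history} $h=a_1r_1\cdots a_nr_n$ alternates legal actions of the adversary and legal replies of the oracle. It determines an \emph{active frame} $(\Gamma,j,\tau)$, which lists the names in view, the remaining budget and the type to be returned. It also determines a stack of suspended frames. At the empty history $h_0$ the active frame is $(o:\rho,\,k,\,\tau_0)$ and the stack is empty. The legal actions are the following, with all codes taken over $\Gamma$.
\begin{itemize}
\item $\kw{do}(\force e)$, $\kw{do}(\rd\ell)$ and $\kw{do}(\ell:=e)$, where $e$ is a code of the appropriate base type and $\ell$ is shared. The reply is a literal of the result type of the command. The frames do not change.
\item $\kw{call}(x,p,\vec e\,)$, where $p:\Gamma(x)\leadsto(\vec\sigma;\T_c\sigma')$, $c\le j$, and $\vec e$ are codes of types $\vec\sigma$. This creates adversary names $\vec f:\vec\sigma$ with scope $\Gamma$ and codes $\vec e$. It pushes the frame $(\Gamma,j-c,\tau)$, which now \emph{awaits} $\sigma'$.
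\item $\kw{return}(e)$, where $e$ is a code of type $\tau$. If the stack is empty, the action is \emph{final} and the game ends. Otherwise it discards the active frame and creates a name $f:\tau$ with scope $\Gamma$ and code $e$.
\end{itemize}
A call or a non-final return has finitely many legal replies.
\begin{itemize}
\item $\kw{ret}$ pops the top frame $(\Gamma',j',\tau')$ and creates an oracle name $y$ of the awaited type. The active frame becomes $((\Gamma',y),j',\tau')$.
\item $\kw{invoke}(f,p)$ is legal for any adversary name $f:\sigma$ and any $p:\sigma\leadsto(\vec\sigma;\T_c\sigma')$. It creates oracle names $\vec y:\vec\sigma$. The active frame becomes $((\Gamma_f,\vec y\,),c,\sigma')$.
\end{itemize}
Legality depends only on shapes. Hence actions, replies and the set $H$ of histories are standard Borel spaces.

\paragraph*{The oracle kernel}
A \emph{hidden state} $s=(i,\theta,\vec E,m)$ consists of an index of the experiment, a finite table $\theta$ of terms, a stack $\vec E$ of evaluation contexts, and $m\in M$. Hidden states form a standard Borel space $X$. The state $s$ \emph{fits} $h$ if it mentions no private location and, ignoring grades:
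\begin{itemize}
\item $\theta$ maps each oracle name of $h$ to a term of its type whose free variables are older adversary names;
\item $\vec E$ has one context for each suspended frame, with adversary names as free variables. That context turns a computation with the return type of the next frame into a computation of the awaited type.
\end{itemize}
In this case all names receive values by recursion on their age:
\[
\eta(x)=|\theta(x)|_\eta,\qquad\eta(f)=\sem{e_f}\eta .
\]
The \emph{oracle machine} evaluates every operand under $\eta$. It answers a $\kw{do}$ action by executing the command on $m$. On $\kw{call}(x,p,\vec e\,)$ it starts reducing $\theta(x)\cdot p(\vec f\,)$. On a non-final return it pops a context $E$ and starts reducing $E[\unit f]$. Reduction can stop in two ways (Lemma~\ref{lem:decomp}). At $\unit u$ the machine replies $\kw{ret}$ and sets $\theta(y)=u$. At $E'[f'\cdot p'(\vec u)]$ it pushes $E'$, replies $\kw{invoke}(f',p')$ and sets $\theta(\vec y\,)=\vec u$. The new state fits the new history.

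Let $\omega(h,a,s;dr,ds')$ be the joint law of the reply and the next state. It is the stopping distribution of a Borel Markov chain, and thus a Borel sub-Markov kernel. For a final action $a=\kw{return}(e)$ let $q(h,a,s)=Q_i(\sem e\eta,m)$; this function is Borel. We set $\omega$ and $q$ to zero when $s$ does not fit $h$. The initial law $\mu$ on $X$ draws $(i,m)$ according to the $\mu_i$, with $\theta(o)=O_i$ and an empty stack.

\subsection{Adversary rule}

\begin{definition}\label{def:cert}
A \emph{certificate} consists of a standard Borel space $G$ of ghost states, a probability measure $\gamma$ on $G$, a Borel potential $V:H\times G\to[0,\infty]$, and two Borel sub-Markov kernels: $\Lambda(h,g;ds)$ into $X$, and $\kappa(h,g,a;dr,dg')$ into pairs of a legal reply and a ghost state. They must satisfy the following for all $h$ and $g$. The action $a$ ranges over the legal non-final actions in (Sim) and (Step), and over the legal final actions in (Stop).
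\begin{align}
\int\gamma(dg)\,\Lambda(h_0,g;ds)&=\mu(ds)\tag{Init}\\
\int_s\Lambda(h,g;ds)\,\omega(h,a,s;dr,ds')&=\int_{g'}\kappa(h,g,a;dr,dg')\,\Lambda(har,g';ds')\tag{Sim}\\
\int\kappa(h,g,a;dr,dg')\,V(har,g')&\le V(h,g)\tag{Step}\\
\int\Lambda(h,g;ds)\,q(h,a,s)&\le V(h,g)\tag{Stop}
\end{align}
The \emph{bound} of the certificate is $\int\gamma(dg)\,V(h_0,g)$.
\end{definition}
The rule is
\[
\frac{A\text{ is an adversary}\qquad\text{some certificate has bound at most }d}{\Val(A)\le d}\ \textsf{ADV-G}.
\]

\paragraph*{Informal explanation}
The measure $\Lambda(h,g)$ is the distribution of the hidden state that $g$ describes. Condition (Sim) is a lazy sampling equation. Drawing the state and then running the oracle has the same effect as running the ghost and then drawing the state. Conditions (Step) and (Stop) say that $V$ bounds the payoff still to come. No premise mentions effectful adversary code. The quantification over codes corresponds to the quantification over the argument $x:\sigma$ in \textsf{ADV-U}.

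\paragraph*{Formal notes}
The reasoning of \textsf{ADV-U} corresponds to a ghost that hides nothing. Let $G$ be the set of hidden states with $\theta(o)=O$. Let $\Lambda(h,g)$ be the point mass at $g$, and put $\kappa=\omega$. For a measurable expectation invariant $P$, take $V=P(m)+j\delta$, where $j$ is the remaining budget. Then (Step) follows for calls from the premise on the oracle, and for writes from the safety of $P$ for $\Sigma$.

\subsection*{Example: leakage of a real secret}

Consider $\kw{leak}$ with no shared locations. Ghost states are lists $g=b_1\cdots b_n$ of answers. Suppose $h$ contains $n$ calls, so that $n\le k$. Then $h$ and $g$ determine the submitted predicates $p_1,\dots,p_n$, and they determine the hidden state apart from the secret. Put
\[
I=\{w\in[0,1]:p_l(w)=b_l\text{ for all }l\le n\},\qquad
V(h,g)=2^{k-n}\cdot2\eps/\mathrm{Leb}(I),
\]
and let $\Lambda(h,g)$ draw the secret uniformly from $I$. If $I$ is null or $g$ has the wrong length, let $\Lambda$, $\kappa$ and $V$ vanish. The initial ghost state is the empty list.

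The reply to $\kw{do}(\force e)$ is a function of $h$ and $g$. The ghost gives that reply and keeps $g$, so $V$ is unchanged. A call splits $I$ into two sets $I_b$, and the ghost appends $b$ with probability $\mathrm{Leb}(I_b)/\mathrm{Leb}(I)$. This gives (Sim). Each non-null $I_b$ contributes $V(h,g)/2$ to the left side of (Step). Finally, any output is within $\eps$ of the secret with probability at most $2\eps/\mathrm{Leb}(I)$, which gives (Stop). The bound is $2^{k+1}\eps$.

The same certificate handles $\kw{leak}'$ with $c=0$. A call is now answered by invoking the continuation, whose frame has budget $0$ and permits no call. Its return is answered by $\kw{ret}$ and leaves $g$ unchanged.

\section{Unary and relational judgments}\label{sec:tests}

A \emph{test} is an experiment with non-negative payoffs, together with a threshold $d$. An adversary \emph{passes} it if $\Val(A)\le d$. For recursion-free programs, which always terminate, each judgment of~\cite{ABGGKS} about $A\,O$ says that $A$ passes a family of tests. We list these families for assertions $P,Q$ that do not mention $A$, and we read memories in $M$. Write $\mathbf 1_m$ for the point mass at $m$.

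\paragraph*{Union bounds}
The triple $\{P\}\,A\,O\,\{\!\{Q\}\!\}_\delta$ has one test for each $m\in P$ and each $\{0,1\}$-valued morphism $\phi$ that equals $1$ on $Q$. The experiment is $(O,\mathbf 1_m,1-\phi)$ and the threshold is $\delta$.

\paragraph*{Expectations}
For a measurable post-expectation $Q$, the triple has one test for each $m$. The experiment is $(O,\mathbf 1_m,Q)$ and the threshold is $P(m)+\delta$.

\paragraph*{Statistical distance and differential privacy}
Let $\nu_i$ be the law of the outcome of $A\,O_i$ from $m_i$, where $(m_1,m_2)\in P$. The $(\epsilon,\delta)$-lifting of a relation $Q$ in~\cite{ABGGKS} requires
\[
\textstyle\int\phi_1\,d\nu_1\le c\int\phi_2\,d\nu_2+\delta+\delta',\qquad c=e^{\epsilon+\epsilon'},
\]
for all reals $\epsilon',\delta'\ge0$ and all $[0,1]$-valued morphisms with $\phi_1(z_1)\le e^{\epsilon'}\phi_2(z_2)+\delta'$ on $Q$. Since $\nu_2$ has mass $1$, this is the test with components
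\[
(O_1,\tfrac12\mathbf 1_{m_1},2\phi_1)\quad\text{and}\quad(O_2,\tfrac12\mathbf 1_{m_2},2c(1-\phi_2))
\]
and threshold $c+\delta+\delta'$. The index $i$ acts as a hidden challenge bit.

\paragraph*{Real-valued relational postconditions}
For $Q\ge0$, the Kantorovich lifting is the supremum of $\int\phi_1d\nu_1+\int\phi_2d\nu_2$ over bounded morphisms with $\phi_1(z_1)+\phi_2(z_2)\le Q(z_1,z_2)$. When $Q$ is bounded and Borel on standard Borel spaces, this is the infimum of $\int Q$ over all couplings~\cite{Kellerer}. Bounding the lifting by $P(m_1,m_2)$ amounts to one test for each $(m_1,m_2,\phi_1,\phi_2)$, after adding a constant to make the payoffs non-negative.

\section{Semantics}\label{sec:semantics}

\subsection{Strategies}

A \emph{strategy} $\xi$ has a standard Borel space of internal states, an initial state $z_0$, and a Borel sub-Markov kernel $\xi(h,z;da,dz')$ that produces legal actions. It plays against $\omega$ from the initial law $\mu$. Let $J(\xi)$ be the expectation of $q$ at the final action, counting $0$ if there is none. Let $J^L(\xi)$ be the same quantity with $\min(q,L)$ in place of $q$, for $L\in\NN$.

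A \emph{finite policy} is a Borel partial map $\psi$ from histories to legal actions. It must be defined only on histories of bounded length, and its values must have finitely many shapes. We regard it as a strategy that gives up, with payoff $0$, where it is undefined.

\begin{proposition}[Decomposition]\label{prop:decomp}
For every adversary $A$ there is a strategy $\xi_A$ such that $J(\xi_A)=\Val(A)$ in every experiment.
\end{proposition}

\begin{proposition}[Duality]\label{prop:dual}
\textup{(1)} The bound of any certificate is at least $J(\xi)$, for every strategy $\xi$. \textup{(2)} Some certificate has bound at most $\sup_{\psi,L}J^L(\psi)$, where $\psi$ ranges over finite policies.
\end{proposition}

\subsection{Definability}

The next notion expresses that adversaries are limited in their queries but not in their computational power.

\begin{definition}
The signature is \emph{rich} if the following holds for all base types $B_1,B_2,B$. Given a Borel map $\phi:B_1\times B_2\to B$, a finite measure on its domain and $\eps>0$, some closed pure term agrees with $\phi$ outside a set of measure at most $\eps$.
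\end{definition}

Every signature has a rich countable extension. If all base types are countable, it suffices to add equality tests, since finite tables are then definable. Otherwise let $D$ be an uncountable base type, and choose a Borel bijection $d\mapsto u_d$ from $D$ onto $C([0,1],[0,1])$. For each triple of base types, choose a Borel injection $\iota:B_1\times B_2\to[0,1]$ and a Borel left inverse $\iota'$ of a Borel injection $B\to[0,1]$. Add the symbol $\kw{op}(d,x_1,x_2)=\iota'(u_d(\iota(x_1,x_2)))$. By Lusin's theorem, a suitable literal $d$ gives the required approximation.

Call a base type \emph{large} if it is infinite, and uncountable whenever some base type is. A large type always exists. Call $\rho$ \emph{callback-free} if no monadic type occurs to the left of an arrow in it. We use the following condition on memory.
\begin{quote}
(M)\quad Either $\rho$ is callback-free, or $\Sigma_0\neq\emptyset$ and $\VV$ is large.
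\end{quote}

\begin{proposition}[Definability]\label{prop:def}
Assume that the signature is rich and that \textup{(M)} holds. For every experiment, finite policy $\psi$, $L\in\NN$ and $\eps>0$, some adversary $A$ has $\Val(A)\ge J^L(\psi)-\eps$. If the payoffs are non-negative, $A$ can be chosen recursion-free.
\end{proposition}

The three propositions are proved in Appendices~\ref{ap:decomp}--\ref{ap:def}.

\subsection{Soundness and completeness of the adversary rule}

\begin{theorem}\label{thm:main}
Consider any interface, budget and experiment.
\begin{enumerate}
\item The rule \textup{\textsf{ADV-G}} is sound.
\item If the signature is rich and \textup{(M)} holds, then some certificate has bound exactly $\sup_A\Val(A)$, where $A$ ranges over all adversaries. For non-negative payoffs, recursion-free adversaries give the same supremum.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:decomp} and~\ref{prop:dual}(1), $\Val(A)=J(\xi_A)$ is at most the bound of any certificate. Let $d$ be the bound of the certificate from Proposition~\ref{prop:dual}(2). Proposition~\ref{prop:def} and soundness give
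$d\le\sup_{\psi,L}J^L(\psi)\le\sup_A\Val(A)\le d$.
For non-negative payoffs, the middle inequality needs only recursion-free $A$.
\end{proof}

Signed payoffs are useful in the presence of divergence. Take two oracles of weight $\frac12$ each and a Boolean result, with payoffs $2$ and $-2$ on the result true and $0$ on false. The theorem then gives the exact distinguishing advantage between two recursive programs of any type.

We now return to the types and the denotational semantics of~\cite{ABGGKS}. Let $\hat\rho$ be $\rho$ with each monad annotated by a region contained in $\Sigma\cup\alpha$. Let $\rho^\top$ be the annotation that uses $\Sigma\cup\alpha$ everywhere. A \emph{region-typed adversary} is a closed recursion-free term of type $\forall\alpha.\ \hat\rho\to\T_{\Sigma\cup\alpha,k}\tau_0$ in the system of~\cite{ABGGKS}, over our signature. It may mention locations outside $\Sigma$. Appendix~\ref{ap:adequacy} proves the following.

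\begin{lemma}[Adequacy]\label{lem:adequacy}
For every region-typed adversary $A$ there is an adversary $A'$ with the following property. For each recursion-free oracle $O$ and each initial memory $m$, the outcome of $A'\,O$ has as its law the denotation $\sem{A\,O}(m)$ of~\cite{ABGGKS}. If $A$ mentions only locations in $\Sigma$, then $A'=A$.
\end{lemma}

\begin{corollary}\label{cor:logics}
Consider a judgment of Section~\ref{sec:tests} about recursion-free oracles. If \textup{\textsf{ADV-G}} proves each of its tests, then it holds for all region-typed adversaries. The converse is true if the signature is rich, \textup{(M)} holds and $\hat\rho$ is a subtype of $\rho^\top$. In particular, over a rich signature the converse is true at every type~\eqref{eq:old}, for every $\Sigma$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:adequacy} and soundness. For the converse, take a recursion-free adversary and annotate every monad in its typing derivation by $\Sigma\cup\alpha$. All region constraints are then met. Since $\hat\rho$ is a subtype of $\rho^\top$, the term is region-typed. By Lemma~\ref{lem:adequacy} it passes every test of a valid judgment, so Theorem~\ref{thm:main}(2) supplies the certificates. The interface in~\eqref{eq:old} is callback-free and is a subtype of $\sigma\to\T_{\Sigma\cup\alpha,1}\tau$, so there we may take $\Sigma_0=\emptyset$.
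\end{proof}

\subsection{The two assumptions are needed}\label{sec:sharp}

In both examples below some strategy has payoff $1$. By Proposition~\ref{prop:dual}(1), every certificate has bound at least $1$.

\paragraph*{Memory}
Let $\rho=\T_0\BB\to\T_1\UU$, $k=1$ and $\Sigma=\emptyset$. The oracle runs its argument twice and records whether the results differ. The payoff is $1$ if they did and $0$ otherwise. A strategy can answer true and then false. An adversary's callback has no memory and no budget to call the oracle, so its two runs are independent and identically distributed. Hence $\Val(A)\le\frac12$ over any signature.

\paragraph*{Richness}
Take a base type $[0,1]$ into which the only primitives are squaring, uniform sampling and $\kw{force}$. The oracle reveals the square of a uniform secret $w$, and the payoff is the indicator that the output equals $w$. A strategy can return the square root as a literal. An adversary's output is obtained by repeated squaring from $w^2$, from a literal in its text, or from one of its own samples. Each of these countably many candidates equals $w$ with probability $0$. Hence $\Val(A)=0$.

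\section{Related work}

\subsubsection*{Reasoning about adversaries}
The rules of~\cite{ABGGKS} descend from the adversary rule of pRHL~\cite{BGZ}. Approxis~\cite{Approxis} and Elton~\cite{Elton} handle unknown higher-order code through logical relations. Elton is the closest in purpose. It identifies the need for invariants about distributions, and its urns are, in spirit, ghost states that describe uniform distributions on finite sets. Both logics are mechanized and support dynamic allocation and higher-order store, which our language lacks. Both are discrete, and we know of no completeness theorem for either. The logic eRHL~\cite{eRHL} is complete for statistical distance and differential privacy of almost surely terminating first-order programs, and it is extended with a sound adversary rule.

For discrete systems with first-order queries, Maurer, Pietrzak and Renner~\cite{MPR} showed that the distinguishing advantage equals the probability of provoking a suitable bad event. Lanzenberger and Maurer~\cite{LM} gave an exact coupling characterization. These are first-order precedents for our equality. Condition (Sim) is a form of lazy sampling~\cite{BR}, and of the intertwining of Markov kernels~\cite{RP}.

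\subsubsection*{Games and program equivalence}
Exchanging names in place of closures comes from operational game semantics~\cite{Laird}. The restrictions imposed by our frames are the visibility and bracketing conditions that characterize ground store~\cite{AM,JM}. Definability by recording the history in a cell is due to Abramsky and McCusker~\cite{AM}, and probabilistic strategies go back to Danos and Harmer~\cite{DH}. We add exact accounting of grades, and the use of shadows to combine pure and effectful behaviour over continuous data. Crubill\'e and Dal Lago~\cite{CDL} characterize contextual distance in a discrete calculus. Barthe et al.~\cite{BCDG} prove full abstraction for continuous sampling with continuous primitives, and they exhibit obstacles for general Borel primitives. Their calculus has no state, so our theorem does not settle their problem.

\subsubsection*{Partial observation}
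The passage to beliefs and the use of semianalytic value functions are classical~\cite{BFO,BS}. Regularity theorems for such value functions are known in measurable gambling theory~\cite{MPS}. Proposition~\ref{prop:dual} applies this theory, and we claim no novelty for its method. G\"urtler and Kaminski~\cite{GK} use beliefs to verify given programs in partially observable environments.

\section{Concluding remarks}

\paragraph*{Other adversary models}
Theorem~\ref{thm:main} concerns adversaries whose only limited resource is access to the oracle. For time-bounded adversaries, or for callbacks without memory, the rule remains sound but need not be tight. We have not treated higher-order store or region quantifiers inside the interface.

\paragraph*{Syntax for certificates}
The certificates produced by the completeness proof are Borel, but they need not be computable. An assertion language for useful families of ghost states, such as the conditioned uniform distributions of our example, would be a first step towards an implementation.

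\appendix

\section{Proof of the decomposition}\label{ap:decomp}

\begin{lemma}\label{lem:decomp}
If $\Gamma\vdash t:\T_j\tau$, then exactly one of the following holds, with a unique decomposition.
\begin{enumerate}
\item[(a)] $t=\unit u$ and $\Gamma\vdash u:\tau$.
\item[(b)] $t=E[S[\Delta]]$ for a redex $\Delta$. Contracting $\Delta$ preserves the type $\T_j\tau$, whatever the values of the operand, the memory and the sample.
\item[(c)] $t=E[x\cdot p(\vec u)]$ with $p:\Gamma(x)\leadsto(\vec\sigma;\T_c\sigma')$. Moreover $\Gamma\vdash\vec u:\vec\sigma$, $c\le j$, and $\Gamma,y:\sigma'\vdash E[\unit y]:\T_{j-c}\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Descend through the first components of $\kw{let}$, and then through applied functions and projections, to the head of $t$. The head cannot be a literal or a primitive function application, since no elimination leads from a base type to a monad. A variable head gives (c). A head $\unit u$ gives (a) if no $\kw{let}$ was passed, and otherwise forms a redex with the innermost one. An abstraction, pair or recursive function must lie under an elimination, and forms a redex with it. Every other head is itself a redex.

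Subtyping is structural, so typing can be inverted in the usual way. This gives (a), and together with substitution it gives (b). For a fold with nonzero operand we also use $k+(K-1)k'+k'=k+Kk'$. In (c), inversion shows that the arguments have types $\vec\sigma$ and that the hole has a supertype of $\T_c\sigma'$. If the bodies in $E$ have total grade $c'$, then $c+c'\le j$. Hence $c\le j$, and $E[\unit y]$ has grade $c'\le j-c$.
\end{proof}

Setting all grades to $0$ gives the version used for the oracle machine.

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
\emph{The adversary machine.} Its state consists of a current term, the private memory, a table $\vartheta$ from adversary names to terms, and one evaluation context for each suspended frame. The current term is initially $A\,o$. The machine proceeds by the cases of Lemma~\ref{lem:decomp}.
\begin{enumerate}
\item[(a)] It plays $\kw{return}(u^\circ)$. Unless this is final, it sets $\vartheta(f)=u$.
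\item[(b)] If $\Delta$ is a $\kw{force}$ or an access to a shared location, it plays the corresponding $\kw{do}$ action, with the operand replaced by its shadow. It then replaces $\Delta$ by $\kw{unit}$ of the reply. It contracts every other redex itself. If such a redex has an operand $b$, it first obtains the value by playing $\kw{do}(\force{b^\circ})$.
\item[(c)] It pushes $E$, plays $\kw{call}(x,p,\vec u^{\,\circ})$ and sets $\vartheta(\vec f\,)=\vec u$.
\end{enumerate}
On the reply $\kw{ret}$ it pops a context $C$ and continues with $C[\unit y]$. On $\kw{invoke}(f,p)$ it continues with $\vartheta(f)\cdot p(\vec y\,)$.

By Lemma~\ref{lem:decomp}, three invariants are maintained. In the active frame $(\Gamma,j,\tau)$, the current term satisfies $\Gamma\vdash t:\T_j\tau$. Each $\vartheta(f)$ has the type of $f$ in the context $\Gamma_f$. Each stored context, filled with $\unit y$, has the type prescribed by its frame. So all actions are legal. Running the machine until its next action defines a Borel sub-Markov kernel, and this is $\xi_A$.

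\emph{Recomposition.} Run the two machines together. Every table entry mentions only older names. We can therefore define a closing substitution by $\varsigma(x)=\theta(x)\varsigma$ and $\varsigma(f)=\vartheta(f)\varsigma$. We have $e_f=\vartheta(f)^\circ$, and shadows commute with substitution. Induction on age gives $\eta(n)=|\varsigma(n)|$ for every name $n$. Consequently
\begin{equation}\label{eq:operand}
|u|_\eta=|u\varsigma|\quad\text{for every term $u$ over the names created so far.}
\end{equation}
The stored contexts of the two machines alternate as $C_1,E_1,C_2,\dots$. Let $t$ be the current term of whichever machine is running. Define the \emph{global term} to be $(C_1[E_1[C_2[\cdots t\cdots]]])\varsigma$, and the global memory to be the union of the two memories. Initially the global term is $A\,O_i$.

Evaluation contexts are closed under composition and substitution. By uniqueness of decomposition and~\eqref{eq:operand}, a contraction in either machine is therefore exactly one step of the global term, with the same law.

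We use the word \emph{call} for both $\kw{call}$ and $\kw{invoke}$, and \emph{return} for both $\kw{return}$ and $\kw{ret}$. A call replaces $E[n\cdot p(\vec u)]$ by the stored context $E$ and the term $t_n\cdot p(\vec n')$. Here $t_n$ is the table entry of $n$, and the names $\vec n'$ stand for $\vec u$. A non-final return replaces the innermost stored context $E$ and the term $\unit u$ by $E[\unit{n'}]$, where $n'$ stands for $u$. Neither changes the global term.

\emph{Progress.} Every $\kw{do}$ action is accompanied by a contraction. We claim that there is no infinite sequence of calls and returns without a contraction. After a return the current term is $E[\unit{n'}]$. Either it has a redex, or $E$ is empty and another return follows. Each return removes a stored context, so an infinite sequence could contain only calls. After a call on $n$ the current term is $t_n\cdot p(\vec n')$. If this is at once a call on $n''$, then its head $n''$ is free in $t_n$, and so is older than $n$. This can happen only finitely often.

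Thus the joint run performs every step of the run of $A\,O_i$, and no other step. The latter ends if and only if the former reaches a final action $\kw{return}(u^\circ)$. The global term is then $\unit{u\varsigma}$, and the two payoffs agree by~\eqref{eq:operand}.
\end{proof}

\section{Proof of duality}\label{ap:dual}

A function $F$ on a standard Borel space is \emph{upper semianalytic} if every set $\{F>c\}$ is analytic. We use the following facts about standard Borel spaces. Sub-Markov kernels reduce to Markov kernels by adding a point.
\begin{enumerate}
\item[(F1)] A Borel sub-Markov kernel from $W$ to a product $R\times X$ factors as $\chi(w;dr)\,\beta(w,r;ds)$, where $\chi$ is its first marginal and $\beta$ is a Borel Markov kernel~\cite[Prop.~7.27]{BS}.
\item[(F2)] Upper semianalytic functions are universally measurable. They are closed under countable suprema, precomposition with Borel maps, suprema over the sections of a Borel set, and integration against Borel kernels~\cite[Lemma~7.30, Props.~7.47 and~7.48]{BS}.
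\item[(F3)] Let $F$ be bounded and upper semianalytic on a Borel subset of a product, with all sections nonempty. For each $\eps>0$, a universally measurable selector comes within $\eps$ of the supremum of $F$ on every section~\cite[Prop.~7.50]{BS}. Given a finite measure, such a selector agrees with a Borel map outside a Borel null set.
\item[(F4)] Let $\Phi$ be a family of analytic subsets of $W$. Suppose that $\{z:U_z\in\Phi\}$ is coanalytic for every standard Borel $Z$ and every analytic $U\subseteq Z\times W$. Then each member of $\Phi$ has a Borel superset in $\Phi$. This is the dual form of the first reflection theorem~\cite[Thm.~35.10]{Kechris}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:dual}(1)]
Let $J_N(h,z,s)\ge-L_0$ be the expected payoff that $\xi$ collects within $N$ further actions. We show that
\[
\int\Lambda(h,g;ds)\,J_N(h,z,s)\le V(h,g)\qquad\text{for all }h,g,z .
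\]
For $N=0$ this is $V\ge0$. For $N+1$, the law of the next pair $(a,z')$ does not depend on $s$ and has mass at most $1$. By Fubini's theorem and $V\ge0$, it suffices to treat a fixed pair. If $a$ is final, apply (Stop). Otherwise, (Sim) rewrites the integral as
\[
\int\kappa(h,g,a;dr,dg')\int\Lambda(har,g';ds')\,J_N(har,z',s').
\]
This is at most $V(h,g)$ by induction and (Step). Now integrate against $\gamma$ at $(h_0,z_0)$ and use (Init). Let $N\to\infty$, with monotone convergence for the positive part of the payoff and bounded convergence for its negative part.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}(2)]
\emph{The ghost.} Let $G$ be the standard Borel space of probability measures on $X$. Put $\Lambda(h,g)=g$, and let $\gamma$ be the point mass at $\mu$. By (F1),
\[
\int_s g(ds)\,\omega(h,a,s;dr,ds')=\chi(h,g,a;dr)\,\beta(h,g,a,r;ds').
\]
Let $\kappa(h,g,a)$ be the image of $\chi(h,g,a)$ under $r\mapsto(r,\beta(h,g,a,r))$. Then (Init) and (Sim) hold.

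Put $Y=H\times G$ and $y_0=(h_0,\mu)$. For upper semianalytic $F:Y\to[0,\infty]$ define
\begin{gather*}
\mathcal BF(h,g)=\sup_{a\text{ legal, non-final}}\int\kappa(h,g,a;dr,dg')\,F(har,g'),\\
F^{(0)}=F,\qquad F^{(n+1)}=\max(F,\mathcal BF^{(n)}),\qquad F^*=\sup\nolimits_nF^{(n)} .
\end{gather*}
These functions are upper semianalytic by (F2), and $F^{(n)}$ increases with $n$. By monotone convergence, $\mathcal B$ commutes with suprema of increasing sequences. Hence so does $F\mapsto F^*$. It also follows that $\mathcal BF^*\le F^*$ and $F^{**}=F^*$.

Let $R_L(h,g)$ be the supremum of $0$ and the numbers $\int g(ds)\min(q(h,a,s),L)$ for legal final $a$. Put $R=\sup_LR_L$ and
\[
d=R^*(y_0)=\sup\nolimits_{L,N}R_L^{(N)}(y_0).
\]

\emph{Finite policies approach $d$.} Fix $L$, $N$ and $\eps>0$. The number $R_L^{(n)}(h,g)\in[0,L]$ is the supremum of the rewards of the following options. Giving up earns $0$. A final action earns $\int g(ds)\min(q,L)$. If $n>0$, a non-final action earns the $\kappa$-integral of $R_L^{(n-1)}$. By (F2) and (F3) there is a universally measurable $\eps$-optimal choice $a_n(h,g)$.

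Define beliefs by $g_{h_0}=\mu$ and $g_{har}=\beta(h,g_h,a,r)$. They are Borel in $h$. We define $\psi$ on histories of $n$ rounds, for $n=0,\dots,N$ in turn. The earlier stages determine the subprobability law $\lambda_n$ of such histories. Let $\psi$ be Borel and equal to $a_{N-n}(h,g_h)$ outside a Borel $\lambda_n$-null set, on which it gives up.

By induction, the history and the hidden state after $n$ rounds have joint law $\lambda_n(dh)\,g_h(ds)$. Let $c_n$ be the expected truncated payoff collected by the next action. Put $I_n=\int R_L^{(N-n)}(h,g_h)\,\lambda_n(dh)$ and $I_{N+1}=0$. The choice of $\psi$ gives $I_n\le c_n+I_{n+1}+\eps$. Summing over $n$,
\[
J^L(\psi)\ge R_L^{(N)}(y_0)-(N+1)\eps .
\]
There are countably many shapes. So with probability at least $1-\eps$, all actions of $\psi$ have their shapes in a suitable finite set. Giving up in place of any other action yields a finite policy and loses at most $L\eps$. Hence $d\le\sup_{\psi,L}J^L(\psi)$.

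\emph{A Borel potential.} The function $R^*$ satisfies (Step) and (Stop), but we only know that it is upper semianalytic. If $d=\infty$, take $V=\infty$. Otherwise call an upper semianalytic $F\ge0$ \emph{small} if $F^*(y_0)\le d$. We claim that every small $F$ has a small Borel majorant.

For $U\subseteq Y\times\mathbb Q_{>0}$ put $F_U(y)=\sup\{t:(y,t)\in U\}$, with $\sup\emptyset=0$. Let $\Phi$ consist of the analytic $U$ for which $F_U$ is small. If $U\subseteq Z\times Y\times\mathbb Q_{>0}$ is analytic, then $(z,y)\mapsto(F_{U_z})^*(y)$ is upper semianalytic by (F2). So $\{z:U_z\in\Phi\}$ is coanalytic. By (F4), the set $\{(y,t):F(y)>t\}\in\Phi$ has a Borel superset $U'\in\Phi$. Then $F_{U'}$ is the required majorant.

The function $R$ is small, and $F^*$ is small whenever $F$ is. We can therefore choose small Borel functions with $V_0\ge R$ and $V_{n+1}\ge V_n^*$. Their increasing supremum $V$ is Borel, and $V(y_0)\le d$. Since $V\ge R$, monotone convergence in $L$ gives (Stop). Finally $\mathcal BV=\sup_n\mathcal BV_n\le\sup_nV_n^*\le V$, which is (Step).
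\end{proof}

\section{Proof of definability}\label{ap:def}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
\emph{From codes to values.} Base types are nonempty, so every type has a closed default inhabitant built from literals, pairs, abstractions and $\kw{unit}$. For $t:\sigma$ and $e:\sigma^\circ$ we define $\kw{dn}_\sigma(t):\sigma^\circ$ and $\kw{up}_\sigma(e):\sigma$. Both are the identity at base types and act componentwise at products. At the other types,
\begin{align*}
\kw{dn}_{\sigma\to\tau}(t)&=\lambda x.\,\kw{dn}_\tau(t\ \kw{up}_\sigma(x)),&
\kw{dn}_{\T_c\tau}(t)&=*,\\
\kw{up}_{\sigma\to\tau}(e)&=\lambda y.\,\kw{up}_\tau(e\ \kw{dn}_\sigma(y)),&
\kw{up}_{\T_c\tau}(e)&=\unit{\text{default}}.
\end{align*}
By induction on $\sigma$, both operations preserve $|-|_\eta$. Each path $p:\sigma\leadsto(\vec\sigma;\T_c\sigma')$ leads to one default computation in $\kw{up}_\sigma(e)$, under binders $\vec y:\vec\sigma$. We call it the \emph{leaf at $p$}. It can be replaced by any term of type $\T_c\sigma'$ without changing the shadow. Elimination along $p$ reduces to that leaf by $\beta$-steps and projections.

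Let $\kw{quit}$ be the divergent term $(\kw{rec}\ \varphi\ x.\,\varphi\,x)\,*$. If the payoffs are non-negative, let it be $\unit{\text{default}}$ instead. In both cases it has grade $0$, and a run that reaches it has payoff at least $0$. This is our only use of recursion.

\emph{Auxiliary functions.} Assume first that $D=\VV$ is large and that $\ell\in\Sigma_0$. By the Borel isomorphism theorem there is a Borel injection $h\mapsto\enc h$ from $H$ into $D$. Suppose $\psi$ acts only on histories of at most $N$ rounds. Consider the shapes of legal sequences with at most $N+1$ actions, all of shapes that $\psi$ uses. There are finitely many, because each action has finitely many shapes of reply. We write $v$ for those that are shapes of histories, and $w$ for those that end in an action.

For the moment, suppose that the following finitely many Borel functions are available as closed pure terms. They take default values where they are not specified.
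\begin{itemize}
\item $\kw{is}_w(\enc h)$ tests whether $\psi(h)$ is defined and $h\,\psi(h)$ has shape $w$.
\item $\kw{lit}_{w,n}(\enc h)$ is, in that case, the $n$th literal of $\psi(h)$.
\item $\kw{next}_w(\enc h,r)=\enc{h\,\psi(h)\,r}$, if $w$ ends in a $\kw{do}$ action.
\item $\kw{next}_r(\enc h)=\enc{h\,\psi(h)\,r}$, for a reply $r$ of the form $\kw{ret}$ or $\kw{invoke}(f,p)$.
\end{itemize}

\emph{The adversary.} For each $v$, with active frame $(\Gamma,j,\tau)$, we construct a term
\[
\Gamma,z:D\vdash\kw{Play}_v:\T_j\tau
\]
by downward induction on the length of $v$. It tests $\kw{is}_w(z)$ for each extension $w$ of $v$ by one action, and it runs $\kw{quit}$ if all tests fail. For a code $e$ in the last action of $w$, let $\hat e$ be its shape with the literals filled in by the terms $\kw{lit}_{w,n}(z)$ and each name $x$ replaced by $\kw{dn}(x)$. We extend this notation to commands. The branch for $w$ depends on that action:
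\[
\begin{array}{ll}
\kw{do}(\mathit{cmd}):&\mlet y{\widehat{\mathit{cmd}}}\mlet z{\force{\kw{next}_w(z,y)}}\kw{Play}_{w'}\\[2pt]
\kw{call}(x,p,\vec e\,):&\ell:=z;\ \mlet y{x\cdot p(\vec u)}\kw{Resume}_{\kw{ret}}(y)\\[2pt]
\text{non-final }\kw{return}(e):&\ell:=z;\ \unit u\\[2pt]
\text{final }\kw{return}(e):&\unit{\hat e}.
\end{array}
\]
In the first line, $w'$ is $w$ followed by the unique shape of its reply. Each value $u$ is $\kw{up}(\hat e)$ for the corresponding code $e$. Its leaf at each path $p'$ is replaced by $\kw{Resume}_{\kw{invoke}(f,p')}(\vec y\,)$, where $f$ is the name that the action creates for $e$.

The term $\kw{Resume}_r(\vec y\,)$ reads $z$ from $\ell$. It then tests $\kw{is}_{w''}(z)$ for every $w''$ that equals or extends $w$ and has $r$ as a legal reply. For $r=\kw{ret}$, we keep only those $w''$ after which $r$ pops the frame pushed by $w$. The branch for $w''$ is
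\[
\mlet z{\force{\kw{next}_r(z)}}\kw{Play}_{w''r},
\]
with the names created by $r$ replaced by $\vec y$. If all tests fail, it runs $\kw{quit}$.

Only longer shapes occur in these terms, so the definition is well founded. We check the types. After $\kw{invoke}(f,p')$, where $p'$ ends at $\T_{c'}\sigma'$, the active frame is $((\Gamma,\vec y\,),c',\sigma')$, since $\Gamma_f=\Gamma$. So the leaf has the required type, and its variables are in scope. After the $\kw{ret}$ that answers a call of cost $c\le j$, the active frame is $((\Gamma,y),j-c,\tau)$. So the call branch has grade $c+(j-c)=j$. All added operations have grade $0$ and use only locations in $\Sigma$. Hence
\[
A=\lambda o.\ \kw{Play}_{h_0}[\enc{h_0}/z]
\]
is an adversary.

\emph{The adversary follows the policy.} Call a round $\kw{do}(\force e)$ \emph{idle} if $e$ is closed. Such a round has a deterministic reply and changes neither the hidden state nor the frames or names. By their definitions, $\omega$ and $q$ are unaffected by inserting idle rounds. They are also unaffected by replacing a code with one that has the same denotation as a function of the names.

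Up to these two changes, $\xi_A$ plays as $\psi$ until $\psi$ gives up. More precisely, whenever the play of $\psi$ reaches $h$, of shape $v$, the adversary machine reaches the current term $\kw{Play}_v[\enc h/z]$. We prove this by induction on the length of $h$. The tests, the updates of $z$ and the writes to $\ell$ have closed operands, so they cause only idle rounds. The selected branch plays $\psi(h)$, up to codes of equal denotation. After a $\kw{do}$ action, the claim for the next history is immediate. After a call or a non-final return, $\ell$ holds $\enc h$, and the oracle cannot change it. The reply $r$ selects the stored context or the leaf that was built when the relevant frame or name was created. This reduces to $\kw{Resume}_r$ applied to the new names. The shape $w''$ of $h\,\psi(h)$ is among those it tests. So the machine reaches $\kw{Play}_{w''r}[\enc{h\,\psi(h)\,r}/z]$, as claimed.

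\emph{Callback-free interfaces.} In this case every adversary name has a pure type. No invocation and no non-final return can occur. Take any large base type $D$ and omit the writes to $\ell$. In the call branch, replace $\kw{Resume}_{\kw{ret}}(y)$ by its branch for $w''=w$, using the variable $z$ that is still in scope. The same induction applies.

\emph{Removing the auxiliary functions.} Consider the random play $a_1r_1a_2r_2\cdots$ of $\psi$, and let $h_n$ be its first $n$ rounds. Until $\psi$ gives up, the construction uses each auxiliary function only at the arguments $\enc{h_n}$ or $(\enc{h_n},r_{n+1})$, for $n\le N$. The sum of the laws of these arguments is a finite measure. By richness, we can replace all the functions by closed pure terms so that, with probability at least $1-\eps'$, every one of them is correct on all these arguments. Typing is unaffected.

The resulting adversary can be coupled with $\psi$ until an error occurs or $\psi$ gives up. If no error occurs, its payoff is at least the truncated payoff of $\psi$. Otherwise it loses at most $L+L_0$. Thus $\Val(A)\ge J^L(\psi)-(L+L_0)\eps'$, and $\eps'>0$ is arbitrary.
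\end{proof}

\section{Proof of adequacy}\label{ap:adequacy}

\begin{proof}[Proof of Lemma~\ref{lem:adequacy}]
Mark the reads and writes of $A$ at locations outside $\Sigma$. Let $A'$ replace each of them by $\kw{unit}$ of a default value. Erasing regions and their quantifiers from the typing derivation shows that $A'$ is an adversary.

Call a run \emph{good} if it is finite and contracts no marked operation. We show by Tait's reducibility method that all runs of $A\,O$ are good, whatever values the reads and samples return. For each closed region-annotated type $\tau$, define a set $\cR(\tau)$ of closed terms of the underlying simple type. At base types it contains all terms. At products and functions it is defined by the usual clauses for projection and application. At $\forall\alpha.\tau$ it is the intersection over all instances of $\alpha$. If $\Sigma'\not\subseteq\Sigma$, then $\cR(\T_{\Sigma',j}\tau)$ contains all terms. If $\Sigma'\subseteq\Sigma$, it contains the terms all of whose runs are good and end at some $\unit u$ with $u\in\cR(\tau)$.

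These sets grow along subtyping. By induction on types, they are closed under expanding a $\beta$-redex, projection or conditional at the head of a spine. Induction on typing now shows that a recursion-free term lies in $\cR$ of its type, once its region variables are instantiated and its variables are replaced by members of $\cR$. The non-monadic cases follow from the closure properties, and $\kw{unit}$ is immediate. A marked operation has a region not contained in $\Sigma$, so there is nothing to prove. An unmarked read, write or sample ends in one good step. If the region of a $\kw{let}$ is contained in $\Sigma$, so are the regions of both parts, and its runs are concatenations of their runs. Folds follow in the same way, by induction on the value of the operand.

Instantiating $\alpha$ by $\emptyset$ gives $A\in\cR(\hat\rho[\emptyset/\alpha]\to\T_{\Sigma,k}\tau_0)$. The oracle has no marks, so the same induction applies to it with all regions empty. All regions of $\hat\rho[\emptyset/\alpha]$ lie in $\Sigma$, and $\cR$ does not distinguish between such regions. Hence $O\in\cR(\hat\rho[\emptyset/\alpha])$, and all runs of $A\,O$ are good. Replacing the marked operations changes no shadow and commutes with every other step. So the outcomes of $A\,O$ and $A'\,O$ have the same law.

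It remains to compare this law with the denotation. Relate $\sem\tau$ to $\sem{\tau^\circ}$ by equality at base types, by the total relation at monadic types, and logically at products and functions. By induction, every recursion-free term is related to its shadow. At pure types the relation is equality. Thus $\sem u=|u|$ for all closed operands and for the final result. Every step then preserves the denotation in expectation, by the equations of a cartesian closed category, the monad laws and the definitions of the primitives.

Let $(t_n,m_n)$ be the run of $A\,O$ from $m$, kept constant after it ends. For every bounded real-valued morphism $\phi$ we obtain
\[
\int\phi\ d\bigl(\sem{A\,O}(m)\bigr)=\mathbb E\int\phi\ d\bigl(\sem{t_n}(m_n)\bigr).
\]
Every run ends, so the right side converges to $\mathbb E[\phi(\text{outcome})]$ by bounded convergence. A probability measure on a quasi-Borel space is determined by these integrals.
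\end{proof}

\end{document}
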